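# The absorbing number under polynomial and power series extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\omega(I)$ be the least $n$ for which an ideal $I$ of a commutative ring is $n$-absorbing. Anderson and Badawi conjectured that $\omega(I[X])=\omega(I)$, and Nasehpour conjectured that $\omega(I[[X]])=\omega(I)$. We determine all possible values in both problems. If $\omega(I)=n\ge2$, then $n\le\omega(I[X])\le 2n-2$, and every value in this range occurs. If $n\ge3$, then $\omega(I[[X]])$ can take every value from $n$ to $\infty$, even for $\mathbb Q$-algebras, where the polynomial conjecture holds.

## 1. Introduction

All rings are commutative with identity. A proper ideal $I$ of $R$ is *$n$-absorbing* if, whenever a product of $n+1$ elements lies in $I$, so does a product of $n$ of them. Write $\omega(I)$ for the least such $n$, or $\infty$ if there is none.

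Anderson and Badawi [1] made three conjectures, which form Problem 30 of the list [4]:

1. If $I$ is $n$-absorbing, then $(\sqrt I)^n\subseteq I$.
2. The $n$-absorbing property extends from products of elements to products of ideals.
3. $\omega(I[X])=\omega(I)$.

**Previous results.** The first conjecture was proved by Choi and Walker [5] and independently by Donadze [7]. The second, which implies the first, was proved by Secord [13].

The third implies both of the others [6, 8]. It is known for $\omega(I)\le2$ [1], for algebras over infinite fields [6], for Prüfer domains [10], and for further special classes [8]. It is listed as open in the July 2026 preprint [3]. Nasehpour [11] conjectured the stronger equality $\omega(I[[X]])=\omega(I)$ and proved it for Dedekind domains and for certain radical ideals.

I recall, but have not been able to verify, an informal 2026 announcement by the "pipeline-math" project of an example with $\omega(I[X])>\omega(I)$. I therefore claim no priority for the bare existence of a counterexample. The main results here are the following two complete classifications, which to my knowledge are new.

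**Theorem A.** *If $2\le\omega(I)<\infty$, then*
$$\omega(I)\le\omega(I[X])\le2\,\omega(I)-2 .$$
*Conversely, whenever $2\le n\le m\le 2n-2$, there is an ideal $I$ of a ring $R$ with $\omega(I)=n$ and $\omega(I[X])=m$. One can take $R/I$ to be module-finite over $\mathbb Z$, or over $\mathbb F_q[z]$ for any given finite field $\mathbb F_q$.*

**Theorem B.** *If $\omega(I)\le2$, then $\omega(I[[X]])=\omega(I)$. For every integer $n\ge3$ and every $m\in\{n,n+1,\dots,\infty\}$, there is an ideal $I$ of a $\mathbb Q$-algebra $R$ with*
$$\omega(I)=\omega(I[X])=n,\qquad \omega(I[[X]])=m .$$
*If $m<\infty$, then $R$ can be taken finitely generated over $\mathbb Q$.*

The values $\omega(I)=1$ and $\omega(I)=\infty$ are clearly preserved by both extensions, so the theorems cover every case. In particular, there is a $3$-absorbing ideal $I$ such that $I[[X]]$ is not $m$-absorbing for any $m$.

The upper bound in Theorem A uses the following extension of the known case of algebras over infinite fields. A *finite ideal* is one with finitely many elements.

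**Theorem C.** *If $R/I$ has no nonzero finite ideal, then $\omega(I[X])=\omega(I)$.*

A ring with no finite residue field has no nonzero finite module. So Theorems A and C show that *the third conjecture holds for all algebras over a ring $\Lambda$ if and only if $\Lambda$ has no finite residue field.* Theorem A also refutes the three conjectures in the last section of [13], since each is shown there to imply the third conjecture.

**An example.** Over $\mathbb Z[x_0,\dots,x_3,y_0,\dots,y_3]$, put $f=\sum x_iX^i$ and $g=\sum y_iX^i$, and write $fg=\sum_{k=0}^6w_kX^k$. Let
$$I=(x_0,\dots,x_3,y_0,\dots,y_3)^3+(w_0,\ w_1,\ w_5,\ w_6,\ w_4-w_2,\ w_3+2w_2,\ 4w_2).$$
Section 5 shows that $I$ is $3$-absorbing. However, $fg\equiv(X-X^2)^2w_2$ modulo $I[X]$, and the product $2\cdot2\cdot f\cdot g$ lies in $I[X]$ although no product of three of its factors does.

## 2. Preliminaries

A finite sequence in a ring $S$ is *irredundant* if its product is zero and no proper subproduct is zero. The empty product is $1$. For a ring $S$, let $\omega(S)$ be the supremum of the lengths of irredundant sequences. The zero ring has $\omega=0$.

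Multiplying two entries together preserves irredundancy, so $\omega(I)=\omega(R/I)$. Also $R[X]/I[X]=(R/I)[X]$ and $R[[X]]/I[[X]]=(R/I)[[X]]$. We may therefore assume $I=0$, and from now on we apply $\omega$ only to rings.

**(P1)** If $S$ is a subring of $T$, then $\omega(S)\le\omega(T)$.

**(P2)** $\omega(S\times T)=\omega(S)+\omega(T)$.

For "$\le$", choose a short vanishing subproduct in each coordinate. For "$\ge$", concatenate sequences of the forms $(a_i,1)$ and $(1,b_j)$.

**(P3)** $\omega(S/\operatorname{ann}x)\le\omega(S)$ for $x\in S$.

Indeed, if $a_1,\dots,a_k$ is irredundant modulo $\operatorname{ann}x$, then either $a_1,\dots,a_k$ or $x,a_1,\dots,a_k$ is irredundant in $S$.

**(P4)** Let $\mathfrak p$ be a prime of $S$. Suppose the $S$-module $M$ has a finite filtration whose quotients are free $S/\mathfrak p$-modules. Then every element of $S[[X]]\setminus\mathfrak p[[X]]$ acts injectively on $M[[X]]$.

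For a free $S/\mathfrak p$-module this follows by looking at lowest terms, and injectivity passes to extensions.

**(P5)** Let $\mathfrak m$ be maximal and $\mathfrak m^eM=0$. If a product of elements of $S[X]$ kills $h\in M[X]$, then a subproduct of at most $e$ of them kills $h$.

By (P4), the factors outside $\mathfrak m[X]$ can be dropped. Any $e$ of the remaining factors kill $M[X]$.

We also use two published theorems.

**(CW)** If $\omega(S)=n<\infty$, then $S$ has at most $n$ minimal primes [1, Theorem 2.5], and $(\sqrt0)^n=0$ [5, Theorem 1].

**(N)** A group is not the union of finitely many cosets of subgroups of infinite index (B. H. Neumann [12]).

## 3. Proof of Theorem C

Suppose that $R$ has no nonzero finite ideal. By (P1), we may assume $\omega(R)=n<\infty$ and need only show $\omega(R[X])\le n$.

We claim that *for each $c\ne0$ in $R$ there is a prime $\mathfrak p\supseteq\operatorname{ann}c$ with $R/\mathfrak p$ infinite.* Otherwise every prime of $T=R/\operatorname{ann}c$ is maximal of finite index. By (P3) and (CW), there are finitely many such primes $\mathfrak m_1,\dots,\mathfrak m_t$, and $(\mathfrak m_1\cdots\mathfrak m_t)^n=0$. Hence some nonzero element of $T$ is killed by some $\mathfrak m_i$. It generates a nonzero finite submodule of $T\cong Rc$, a contradiction.

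Let $f_1,\dots,f_m$ be irredundant in $R[X]$. Let $c_j$ be the leading coefficient of $F_j=\prod_{i\neq j}f_i$, and choose a prime $\mathfrak p_j\supseteq\operatorname{ann}c_j$ of infinite index. By (N), there is an infinite sequence $a_0,a_1,\dots$ in $R$ whose pairwise differences lie outside every $\mathfrak p_j$.

If $F_j$ vanished at $1+\deg F_j$ of these elements, their Vandermonde determinant would kill $c_j$. This is impossible, since that determinant is not in $\mathfrak p_j$. So some $a_k$ is a root of no $F_j$. Then $f_1(a_k),\dots,f_m(a_k)$ is irredundant in $R$, and $m\le n$. ∎

**Corollary 3.1.** *For every ring $R$ and every $k\ge1$, $\omega(R[X_1,\dots,X_k])=\omega(R[X])$.*

*Proof.* Every nonzero ideal of a polynomial ring is infinite. Apply Theorem C repeatedly. ∎

Thus Theorem A holds unchanged for several variables.

## 4. The upper bound in Theorem A

Write $c(f)$ for the ideal generated by the coefficients of a polynomial $f$. We first show that irredundant sequences of maximal length have a special form. The argument producing a prime ideal is taken from Secord's work on maximal collections [13, §2]. The encoding of ideals by polynomials goes back to [6, 8].

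**Lemma 4.1.** *Let $R$ be Noetherian, and let $f_1,\dots,f_n$ be irredundant in $R[X]$, where $n=\omega(R[X])\ge2$. After renumbering,*
$$c(f_n)\,c(f_1\cdots f_{n-1})=0 .$$

*Proof.* Put $S=R[X]$. If a product of $n+1$ ideals of $S$ is zero, then so is a product of $n$ of them. To see this, encode generators of the $i$-th ideal as the coefficients of a polynomial in a new variable $Y_i$. A subproduct of these polynomials vanishes exactly when the corresponding product of ideals does, so Corollary 3.1 applies.

Choose ideals $J_i\ni f_i$ with $J_1\cdots J_n=0$, such that the tuple is maximal under componentwise inclusion. Then
$$J_i=\operatorname{ann}\prod_{j\ne i}J_j ,$$
and each $J_i$ is proper, by irredundancy of the $f_i$. Renumber so that $J_n$ is not strictly contained in any $J_i$.

Suppose $J_n$ is not prime. Then there are ideals $C,D\supsetneq J_n$ with $CD\subseteq J_n$. One factor can be omitted from the zero product $J_1\cdots J_{n-1}CD$. Omitting $C$ would give $D\subseteq J_n$, and omitting $D$ would give $C\subseteq J_n$. So some $J_k$ with $k<n$ can be omitted. Since $D\supseteq J_n$, this gives $C\prod_{j\ne k}J_j=0$. Thus $J_n\subsetneq C\subseteq J_k$, a contradiction.

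So $J_n$ is prime. It is the annihilator of a finitely generated ideal, hence an associated prime of $R[X]$. Every such prime has the form $\mathfrak p[X]$ with $\mathfrak p$ a prime of $R$ [9, Theorem 23.2]. Thus $c(f_n)\subseteq\mathfrak p$ and $\mathfrak p f_1\cdots f_{n-1}=0$. ∎

Now let $R$ be a nonzero Noetherian ring with $\omega(R)\le n$. It has a largest finite ideal $H$, and $\bar R=R/H$ has no nonzero finite ideal. Put $\mathfrak a=\operatorname{ann}H$. The ring $R/\mathfrak a$ is finite, because it acts faithfully on $H$.

The $R$-module $\bar R$ has finitely many associated primes, and all have infinite index. If their union contained a coset of $\mathfrak a$, finitely many translates of that union would cover $R$, contrary to (N). Hence
$$\text{every coset of $\mathfrak a$ contains an element acting injectively on $\bar R$.}\tag{1}$$
Fix such an element $b\in\mathfrak a$. Then $H=\operatorname{ann}b$, so Theorem C and (P3) give
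$$\omega(\bar R[X])=\omega(\bar R)\le n.\tag{2}$$

Let $\mathfrak m_1,\dots,\mathfrak m_t$ be the maximal ideals containing $\mathfrak a$. Then $H=\bigoplus H_i$, where $H_i$ is killed by a power of $\mathfrak m_i$. The projection onto $H_i$ is multiplication by some $\varepsilon_i\in R$. For an element or a subset $E$ of $H$, put
$$\lambda_i(E)=\min\{e\ge0:\mathfrak m_i^e\varepsilon_iE=0\},\qquad\lambda(E)=\sum_i\lambda_i(E).$$

**Lemma 4.2.**

*(a) If $R$ is finite, then $\lambda(H)\le n$. If $R$ is infinite, then $\lambda(H)\le n-1$.*

*(b) If $J,J'$ are ideals not contained in $H$ and $JJ'\subseteq H$, then $\lambda(JJ')\le n-2$.*

*Proof.* Suppose that $k\ge0$, that $x=x_1\cdots x_k\in H$, and that no proper subproduct lies in $H$. We first show
$$k+\lambda(x)\le n.\tag{3}$$

The ring $R/\operatorname{ann}x$ is the product of the rings $R/\operatorname{ann}(\varepsilon_ix)$. Each nonzero factor is local, and its maximal ideal has nilpotency index $\lambda_i(x)$. By (CW) and (P2), there is a sequence $a_1,\dots,a_e$ with $e\ge\lambda(x)$ that is irredundant modulo $\operatorname{ann}x$. Since $\mathfrak a\subseteq\operatorname{ann}x$, we may assume by (1) that each $a_j$ acts injectively on $\bar R$.

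The sequence $x_1,\dots,x_k,a_1,\dots,a_e$ has product zero. Omitting an $a_j$ leaves a nonzero product, and omitting an $x_j$ leaves a product outside $H$. So the sequence is irredundant, which proves (3).

(a) If $R$ is finite, apply (3) with $k=0$ and $x=1$. Otherwise choose $x\in H$, one component at a time, with $\lambda(x)=\lambda(H)$. Since $1\notin H$, we can apply (3) with $k=1$.

(b) The value $\lambda_i(JJ')$ is attained on any generating set. So we can choose $u_i\in J$ and $v_i\in J'$ with $\lambda_i(u_iv_i)=\lambda_i(JJ')$. Put $u=\sum\varepsilon_iu_i$ and $v=\sum\varepsilon_iv_i$. Every $u_iv_j$ lies in $H$, so $uv=\sum\varepsilon_iu_iv_i$. Hence $\lambda(uv)=\lambda(JJ')$.

If $u\in H$, replace it by $u+bu'$ with $u'\in J\setminus H$. The new element lies in $J\setminus H$, and $uv$ is unchanged because $bJJ'=0$. Do the same for $v$. Now apply (3) with $k=2$. ∎

**Proof of the upper bound.** Let $R$ be any ring with $\omega(R)\le n$, where $n\ge2$. Let $f_1,\dots,f_m$ be irredundant in $R[X]$. By (P1), we may replace $R$ by the subring generated by their coefficients. So $R$ is Noetherian, and the notation above applies.

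Renumber so that $h=f_1\cdots f_r$ lies in $H[X]$ and no proper subproduct of it does. Here $r=0$ exactly when $R$ is finite. By (2), $r\le n$.

The product $f_{r+1}\cdots f_m$ kills each $\varepsilon_ih$. By (P5), applied to the module $\varepsilon_ic(h)$, at most $\lambda_i(c(h))$ of these factors suffice to kill $\varepsilon_ih$. Irredundancy therefore gives
$$m\le r+\lambda(c(h)).$$

There are three cases.

- If $r=0$, Lemma 4.2(a) gives $m\le n\le2n-2$.
- If $1\le r\le n-1$, Lemma 4.2(a) gives $m\le(n-1)+(n-1)$.
- If $r=n$, then $\omega(\bar R[X])=n$, and Lemma 4.1 applies over $\bar R$. After renumbering, $J=c(f_n)$ and $J'=c(f_1\cdots f_{n-1})$ satisfy $JJ'\subseteq H$. Neither is contained in $H$, by the choice of $h$. Since $c(h)\subseteq JJ'$, Lemma 4.2(b) gives $m\le n+(n-2)$.

In every case $m\le2n-2$. ∎

## 5. Every value in Theorem A occurs

Let $B$ be a principal ideal domain with a prime element $\pi$ such that $B/\pi B$ has $q<\infty$ elements. The cases we need are $(\mathbb Z,p)$ and $(\mathbb F_q[z],z)$.

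The ring $B/\pi^2B$ realizes $(n,m)=(2,2)$. For the remaining pairs, fix $r\ge2$ and $1\le s\le r$. We construct a module-finite $B$-algebra $R$ with
$$\omega(R)=r+1,\qquad\omega(R[X])=r+s .$$

### The construction

Put $d=q+1$ and $\theta(U,V)=U^qV-UV^q$. Then $\theta(u,v)\in\pi B$ for all $u,v\in B$. Write
$$\theta(U,V)^r=\sum_{k=0}^{rd}c_kU^{rd-k}V^k,$$
and note that $c_r=1$.

Take $r$ blocks of variables $x_{i0},\dots,x_{id}$, for $1\le i\le r$. Let $A$ be the polynomial ring $B[x_{ij}]$ modulo all monomials of degree $r+1$. Put
$$f_i=\sum_{j=0}^dx_{ij}X^j,\qquad f_1\cdots f_r=\sum_{k=0}^{rd}w_kX^k,$$
so that
$$w_k=\sum_{j_1+\dots+j_r=k}x_{1j_1}\cdots x_{rj_r}.$$
The $w_k$ are sums over disjoint nonempty sets of monomials. They therefore form a basis of a direct summand $W$ of the free $B$-module $A$.

Let $K$ be the kernel of the $B$-linear surjection
$$W\to B/\pi^sB,\qquad w_k\mapsto c_k .$$
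Since $K$ lies in the top degree of $A$, it is an ideal. Define $R=A/K$.

Let $P\subset R$ be the ideal generated by the $x_{ij}$, and put $T=W/K$. Then
$$R/P=B,\qquad P^{r+1}=0,\qquad PT=0,\qquad T\cong B/\pi^sB,$$
and $R/T$ is a free $B$-module.

**Lemma 5.1.** *If $y,y'\in P$ and $yy'\in T$, then $yy'=0$.*

*Proof.* Lift $y,y'$ to polynomials without constant term. Their product in $A$ is some $w=\sum a_kw_k\in W$, and we may assume $w\ne0$. Taking lowest-degree forms gives a factorization $w=FG$ in $B[x_{ij}]$, with $F$ and $G$ of positive degree.

The polynomial $w$ is homogeneous of degree one in each block. Hence $F$ is multilinear in some $e$ of the blocks and $G$ is multilinear in the other $r-e$, where $0<e<r$.

Give $x_{ij}$ weight $j$. For each $0\le i\le ed$, choose a multilinear monomial of weight $i$ in the blocks of $F$, and let $\alpha_i$ be its coefficient in $F$. Define $\beta_j$ from $G$ in the same way, for $0\le j\le(r-e)d$. Comparing coefficients gives
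$$a_{i+j}=\alpha_i\beta_j .$$
In particular, neither of the vectors $\alpha,\beta$ is zero, and
$$\alpha_{i+1}\beta_j=\alpha_i\beta_{j+1}\qquad(i<ed,\ j<(r-e)d).$$

Write some nonzero pair $(\alpha_i,\alpha_{i+1})$ as a multiple of a coprime pair $(u,v)\in B^2$. Then $v\beta_j=u\beta_{j+1}$ for all $j<(r-e)d$. Using a nonzero pair $(\beta_j,\beta_{j+1})$, we get in turn $v\alpha_i=u\alpha_{i+1}$ for all $i<ed$. Thus $va_k=ua_{k+1}$ for all $k<rd$, and so
$$a_k=\gamma\,u^{rd-k}v^k\qquad(0\le k\le rd)$$
for some $\gamma$ in the fraction field of $B$. Since $u^{rd}$ and $v^{rd}$ generate the unit ideal, $\gamma\in B$. Therefore
$$\sum_k a_kc_k=\gamma\,\theta(u,v)^r\in\pi^rB\subseteq\pi^sB,$$
which says that $w\in K$. ∎

### Upper bounds for $\omega(R)$ and $\omega(R[X])$

Consider an irredundant sequence in $R[X]$. Let $j$ be the number of its entries in the prime ideal $P[X]$, and let $y$ be their product. Then $1\le j\le r+1$. If $j=r+1$, there are no other entries.

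The product of the other entries is $b+\nu$ with $0\ne b\in B[X]$ and $\nu\in P[X]$. It divides $b^{r+1}$, since $\nu^{r+1}=0$. So $b^{r+1}y=0$. As $(R/T)[X]$ is free over $B[X]$, it follows that $y\in T[X]$. By (P5), applied to $T$ and the maximal ideal $P+\pi R$, there are at most $s$ entries outside $P[X]$. Hence
$$\omega(R[X])\le\max(r+1,\,r+s)=r+s .$$

Now suppose that the sequence lies in $R$. If $j=1$, its length is at most $1+s\le r+1$. If $j\ge2$, then $y=0$ by Lemma 5.1, so its length is $j\le r+1$. Hence $\omega(R)\le r+1$.

### Lower bounds

Since $r\ge2$, we have $x_{10}^r\notin W$. So $r+1$ copies of $x_{10}$ form an irredundant sequence, and $\omega(R)=r+1$.

In $R[X]$, consider the sequence
$$f_1,\dots,f_r,\underbrace{\pi,\dots,\pi}_{s}.$$
Under $T[X]\cong(B/\pi^sB)[X]$, the product $f_1\cdots f_r$ corresponds to $\sum c_kX^k=(X-X^q)^r$. This is killed by $\pi^s$ but not by $\pi^{s-1}$. Omitting an $f_i$ leaves a nonzero product, because $R$ has no relations in degree $r-1$. So the sequence is irredundant, and $\omega(R[X])=r+s$.

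Taking $r=n-1$ and $s=m-n+1$ completes the proof of Theorem A. ∎

The example in the introduction is the case $B=\mathbb Z$ and $\pi=r=s=2$.

**Remark.** These rings have Krull dimension one, which is the least possible for a counterexample. By (CW), a zero-dimensional ring with finite $\omega$ is a finite product of local rings with nilpotent maximal ideals. For such a local ring $S$ with nilpotency index $e$, (CW) and (P5) give $e\le\omega(S)\le\omega(S[X])\le e$. Now apply (P2).

## 6. Proof of Theorem B

### 6.1. The case $\omega(R)\le2$

If $R$ is a domain, so is $R[[X]]$. Suppose $\omega(R)=2$, and put $N=\sqrt0$. Badawi [2, Theorems 2.4–2.6] proved the following:

- Either $N$ is prime, or $N=P_1\cap P_2$ for primes with $P_1P_2=0$.
- The annihilators of the nonzero elements of $N$ are prime and form a chain.

Let $0\ne h=\sum h_jX^j\in N[[X]]$, and suppose $gh=0$ with $g=\sum g_iX^i$. We show that all $g_ih_j=0$, by induction on $k=i+j$ and, for fixed $k$, on $i$. Multiplying the coefficient of $X^k$ in $gh$ by $g_i$ gives $g_i^2h_j=0$, by the induction hypotheses. Since $\operatorname{ann}h_j$ is prime or the unit ideal, $g_ih_j=0$.

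Thus $\operatorname{ann}h=(\bigcap_j\operatorname{ann}h_j)[[X]]$, which is prime. So an irredundant sequence with an entry in $N[[X]]$ has length at most two.

If an irredundant sequence has no such entry, then $N$ is not prime. The sequence has one entry in $P_1[[X]]$ and another in $P_2[[X]]$, and these two have product zero. Hence $\omega(R[[X]])=2$.

### 6.2. Reduction to modules

Let $M$ be a nonzero $S$-module. Say that $a_1,\dots,a_k\in S$ *kills $x\in M$ minimally* if its product kills $x$ and no proper subproduct does. Let $\mu_S(M)$ be the supremum of such $k$, over all $x$.

Let $S\ltimes M$ be the ring $S\oplus M$ with $M^2=0$. Note that $(S\ltimes M)[[X]]=S[[X]]\ltimes M[[X]]$.

**Lemma 6.1.** *If $S$ is a domain and $\mu_S(M)\ge2$, then $\omega(S\ltimes M)=1+\mu_S(M)$.*

*Proof.* An irredundant sequence has an entry in the prime ideal $M$. If it has two, its length is two. Otherwise the images in $S$ of the other entries kill that entry minimally. This proves "$\le$".

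Conversely, suppose $a_1,\dots,a_k$ kills $x$ minimally, with $k\ge2$. Then no $a_i$ is zero, so $x,a_1,\dots,a_k$ is irredundant. ∎

### 6.3. A bilinear map

The construction uses the curve $w^2=u^4+v^4$, which has only trivial rational points but has a nonconstant point over $\mathbb Q[[X]]$.

Put $Z=\bigwedge^2\mathbb Q^4\oplus\mathbb Q^2$, and define a bilinear map $\Phi:\mathbb Q^4\times\mathbb Q^4\to Z$ by
$$\Phi(y,u)=\bigl(y\wedge u,\ \ y_1u_3-y_2u_2,\ \ y_4u_4-y_1u_1-y_3u_3\bigr).$$
We use the same formula over any $\mathbb Q$-algebra.

**Lemma 6.2.** *Let $E$ be a polynomial ring over $\mathbb Q$. If $y,u\in E^4$ and $\Phi(y,u)=0$, then $y_2=0$ or $u=0$.*

*Proof.* Assume $u\ne0$. Since $y\wedge u=0$, the vector $y$ is a multiple of $u$ over the fraction field of $E$. So $\Phi(y,y)=0$, which gives
$$y_2^2=y_1y_3,\qquad(y_1y_4)^2=y_1^4+y_2^4 .$$
By Fermat's theorem, every rational solution of $c^2=a^4+b^4$ has $ab=0$. So $y_1y_2$ vanishes at every rational point and is the zero polynomial. Hence $y_2^3=y_1y_2y_3=0$. ∎

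In contrast, the vector
$$\xi=\bigl(1,\ X,\ X^2,\ \sqrt{1+X^4}\bigr)\in\mathbb Q[[X]]^4$$
satisfies $\Phi(\xi,\xi)=0$ and $\xi_2=X\ne0$.

### 6.4. A tower of modules

Let $D=\mathbb Q[t_{lj}:l\ge0,\ 1\le j\le4]$. For $i\ge0$, put
$$D_i=\mathbb Q[t_{lj}:l<i],\qquad\mathfrak p_i=(t_{lj}:l\ge i)\subset D .$$
Thus $D/\mathfrak p_i=D_i$ and $\mathfrak p_0\supset\mathfrak p_1\supset\cdots$. For a vector $y$ of length four, write $y\cdot t_i=\sum_jy_jt_{ij}$.

We construct $D$-modules $M_0\subset M_1\subset\cdots$ with $\mathfrak p_{i+1}M_i=0$, together with elements $e_{i1},\dots,e_{i4}\in M_i$.

Let $M_0=\mathbb Q^4$, with standard basis $e_{0j}$ and with all variables acting as zero. For $i\ge1$, form the $D_i$-module
$$M_i=M_{i-1}\oplus(D_i\otimes_{\mathbb Q} Z)\oplus D_i^4,$$
and let $e_{ij}$ be the standard basis of the last summand. Let $t_{lj}$ act as zero for $l>i$. Define the action of $t_{i1},\dots,t_{i4}$ by
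$$(y\cdot t_i)(x,z,u)=\Bigl(y_2\sum_ju_je_{i-1,j},\ \ \Phi(y,u),\ \ 0\Bigr)\qquad(y\in D_i^4).\tag{4}$$
These four operators are $D_i$-linear, and every composite of two of them is zero. So they commute, and $M_i$ is a $D$-module. It contains $M_{i-1}$ as a submodule, because $\mathfrak p_iM_{i-1}=0$.

For $i\ge1$, the following hold.

**(a)** $\mathfrak p_i^2M_i=0$.

This is immediate from the definition.

**(b)** Elements of $D\setminus\mathfrak p_i$ act injectively on $M_i/M_{i-1}$. Elements of $D[[X]]\setminus\mathfrak p_i[[X]]$ act injectively on $(M_i/M_{i-1})[[X]]$.

This is (P4), since $M_i/M_{i-1}$ has a filtration whose quotients are the free $D/\mathfrak p_i$-modules $D_i\otimes Z$ and $D_i^4$.

**(c)** If $a\in\mathfrak p_i$, $v\in M_i$ and $av\in M_{i-1}$, then $av=0$.

Indeed, $a\equiv y\cdot t_i$ modulo $\mathfrak p_i^2+\mathfrak p_{i+1}$ for some $y\in D_i^4$. Write $v=(x,z,u)$. The hypothesis says that $\Phi(y,u)=0$. By Lemma 6.2, the first component in (4) vanishes too.

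**Proposition 6.3.** *We have $\mu_D(M_i)=2$ for $i\ge1$, and $\mu_{D[[X]]}(M_i[[X]])=i+1$ for $i\ge0$.*

*Proof.* Every nonzero element of $M_0$ has the prime annihilator $\mathfrak p_0$. Every nonzero element of $M_0[[X]]$ has the prime annihilator $\mathfrak p_0[[X]]$. So both invariants equal $1$ for $i=0$. Let $i\ge1$ and argue by induction.

*Upper bounds.* Suppose $g_1,\dots,g_k\in D[[X]]$ kills $h\in M_i[[X]]$ minimally. By induction, we may assume $h\notin M_{i-1}[[X]]$. By (b), some $g_j$ lies in $\mathfrak p_i[[X]]$. If two do, then $k=2$ by (a).

Otherwise exactly one does, say $g_1$. Then $g_1h\in M_{i-1}[[X]]$ by (b). The remaining factors kill $g_1h$ minimally, so $k-1\le i$ by induction. Thus $\mu_{D[[X]]}(M_i[[X]])\le i+1$.

If $h$ and all the $g_j$ are constants, then in this last case (c) gives $g_1h=0$, so $k=1$. Thus $\mu_D(M_i)\le2$.

*Lower bounds.* By (4), $t_{11}e_{11}\ne0$ and $t_{11}^2e_{11}=0$. So $\mu_D(M_i)=2$.

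Now put
$$G_l=\xi\cdot t_l\in D[[X]],\qquad v_l=\sum_j\xi_je_{lj}\in M_l[[X]].$$
Since $\Phi(\xi,\xi)=0$ and $\xi_2=X$, formula (4) gives
$$G_lv_l=Xv_{l-1}\qquad(l\ge1).$$
Also $G_0v_0=0$. So $G_0\cdots G_i$ kills $v_i$. If $G_l$ is omitted, the result is
$$X^{i-l}\,G_0\cdots G_{l-1}\,v_l .$$
For $l=0$ this is $X^iv_0\neq0$. For $l\ge1$ it is nonzero by (b), because $v_l\notin M_{l-1}[[X]]$ and none of $X,G_0,\dots,G_{l-1}$ lies in $\mathfrak p_l[[X]]$. Hence $G_0,\dots,G_i$ kills $v_i$ minimally. ∎

### 6.5. End of the proof

For $L\ge1$, the module $M_L$ is finitely generated over $D/\mathfrak p_{L+1}=D_{L+1}$. Passing to this quotient changes neither invariant in Proposition 6.3. By Lemma 6.1, the finitely generated $\mathbb Q$-algebra $R_L=D_{L+1}\ltimes M_L$ satisfies
$$\omega(R_L)=3,\qquad\omega(R_L[[X]])=L+2 .$$

Next put $M_\infty=\bigcup_iM_i$ and $R_\infty=D\ltimes M_\infty$. Every element of $M_\infty$ lies in some $M_i$, so $\mu_D(M_\infty)=2$. On the other hand, $M_\infty[[X]]$ contains every $M_i[[X]]$. Hence
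$$\omega(R_\infty)=3,\qquad\omega(R_\infty[[X]])=\infty .$$

Given an integer $n\ge3$ and $n\le m\le\infty$, take $L=m-n+1$ and $R=R_L\times\mathbb Q^{\,n-3}$. By (P2), $\omega(R)=n$ and $\omega(R[[X]])=m$. A $\mathbb Q$-algebra has no nonzero finite ideal, so $\omega(R[X])=n$ by Theorem C. ∎
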